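\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\im}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\title{An exact many-body cascade in a one-dimensional quantum fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve a model of fully-developed turbulence in which quantum fluctuations are kept exactly. The fluid is one chiral branch of a nonlinear Luttinger liquid with effective mass $m_*$. It is stirred at the largest scale with power $\eps$ and damped by a viscosity $\nu$. In mean-field theory it obeys the Burgers equation, whose spectrum is $k^{-2}$. We prove that the many-body steady state is different. As $\nu\to0$ the inertial range carries a constant flux, but its spectrum is flat: $E(k)\simeq\pi^{-1/2}\kappa^{3/2}(\eps/\nu)^{1/4}$, where $\kappa=\hbar/m_*$. We obtain the limiting spectrum in closed form, dissipation range included. We also determine the energy, up to absolute constants, throughout the crossover from classical to quantum turbulence. No closure or kinetic equation is assumed.
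\end{abstract}

\section{Introduction}

Many-particle systems far from equilibrium can obey laws that are insensitive to most microscopic details. Turbulence is the oldest example. Energy supplied at large distances passes through an inertial range at a constant rate, and its distribution over wavenumber is a power law \cite{Frisch}. Superfluids also show cascades \cite{Barenghi,Navon}. These are usually described by the Gross-Pitaevskii (GP) equation, in which the boson field is a complex number and not an operator.

Bhattacharjee, Verma, Balatsky and Raghu recently asked what becomes of a cascade when this approximation fails \cite{BVBR}. They suggested that strong quantum fluctuations may change the power law, and may make its prefactor depend on the interactions. One of their candidates is the one-dimensional Bose fluid, where the commutator of density and phase matters at long distances. They left these questions open.

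Several lines of work come close. Turbulence of the one-dimensional Bose gas has been simulated with the GP equation \cite{Ballu}. Strongly coupled cascades have been studied through large-$N$ kinetic equations \cite{Rosenhaus}. The heating of an interacting Luttinger liquid has been treated by a phonon kinetic equation \cite{Buchhold}. Exact results exist for conformal field theories under noise \cite{Christopoulos}, where the hydrodynamic nonlinearity is absent, and for the breaking of a single pulse in an undriven Fermi gas \cite{BAW,Protopopov}. We are not aware of an earlier derivation of a steady constant-flux spectrum, for a nonlinear quantum fluid, from its full many-body dynamics.

In this article we give such a derivation for the nonlinear Luttinger liquid, and so answer the one-dimensional question of Ref.~\cite{BVBR} within that model. Let $k_0$ be the wavenumber of the drive and $\kappa=\hbar/m_*$. For a strong drive, we find that the energy per unit mass is, up to absolute constants,
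\begin{equation}\label{introE}
\cE\asymp(\eps/k_0)^{2/3}+\kappa\,(\eps/\nu)^{1/2}.
\end{equation}
The first term is classical. The second is due to quantum fluctuations, and it dominates as $\nu\to0$. In that limit the spectrum is
\begin{equation}\label{introS}
E(k)\simeq\kappa^2\Lambda\,\Psi(k/\Lambda),\qquad
\Lambda=\Big(\frac{\eps}{\nu\kappa^2}\Big)^{1/4},\qquad
\Psi(z)=\frac{e^{-z^2/4}}{\sqrt\pi}-\frac z2\erfc\frac z2 .
\end{equation}

We recall the mean-field cascade in Sec.~\ref{sec:mf}. In Sec.~\ref{sec:mb} we define the many-body problem and state our results precisely. We prove Eq.~\eqref{introE} in Sec.~\ref{sec:cross} and Eq.~\eqref{introS} in Sec.~\ref{sec:inv}. Sec.~\ref{sec:disc} discusses the scope of these results.

\section{Turbulence in one dimension: mean field}\label{sec:mf}

Consider the right-moving sound waves of a fluid on a ring, in the frame that moves with the speed of sound. Let $u(x)$ be the local excess velocity of the wave. With dispersion neglected, it obeys the Burgers equation,
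\begin{equation}\label{burgers}
\partial_tu+u\,\partial_xu=\nu\,\partial_x^2u+\text{force}.
\end{equation}
We take the force to be white in time and to act at the smallest wavenumber $k_0$. It supplies the energy $u^2/2$ at a mean rate $\eps$. The Reynolds number is $\mathrm{Re}=\eps^{1/3}k_0^{-4/3}/\nu$.

For a classical field $u$, this problem is understood rigorously \cite{Boritchev,Kuksin}. At large $\mathrm{Re}$ the energy is of order $(\eps/k_0)^{2/3}$, independently of $\nu$. The waves steepen into shocks, and the shell-averaged spectrum in the inertial range is
\begin{equation}\label{k2}
E(k)\asymp\eps^{2/3}k_0^{1/3}\,k^{-2}.
\end{equation}

In a Luttinger liquid, however, $u$ is a linear combination of the density and the phase gradient, so that
\begin{equation}\label{comm}
[u(x),u(y)]=-2\pi\im\,\kappa^2\,\delta'(x-y).
\end{equation}
Eq.~\eqref{k2} is what one obtains by discarding this commutator. We now retain it.

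\section{Turbulence in one dimension: beyond mean field}\label{sec:mb}

\subsection{The driven quantum fluid}

We measure lengths in units of $1/k_0$ and velocities in units of $\kappa k_0$. Thus $\nu$ is in units of $\kappa$, and $\eps$ is in units of $\kappa^3k_0^4$. Write
\[
u(x)=\sum_{k\ne0}J_ke^{\im kx},\qquad [J_k,J_l]=k\,\delta_{k+l,0},\qquad J_k^\dagger=J_{-k}.
\]
For $k\ge1$, $J_k$ annihilates a phonon. Colons denote normal ordering of the $J_k$, and $\oint$ is the average over the ring. The Hamiltonian is
\begin{equation}
H=\frac16\oint\no{u^3}.
\end{equation}
It gives $\im[H,J_k]=-\im kT_k$ with $T_k=\frac12\sum_l\no{J_{k-l}J_l}$, which is the advective term of Eq.~\eqref{burgers}. This is the leading nonlinearity of a Luttinger liquid \cite{Rozhkov,ISG}. For impenetrable bosons, which map to free fermions \cite{Girardeau}, it is the exact band curvature at a Fermi point, with $m_*$ the bare mass.

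We drive the fluid with the random potential $\eta(t)J_{-1}+\eta^*(t)J_1$, where $\eta$ is complex white noise of strength $\eps$. Viscosity is phonon loss into a bath at zero temperature. An observable $O$ then evolves under the Lindblad generator $\cL=\im[H,\cdot\,]+\cL_\nu+\cL_\eps$, with
\begin{equation}\label{lind}
\cL_\nu O=\nu\sum_{k\ge1}k\big(J_k^\dagger[O,J_k]+[J_k^\dagger,O]J_k\big),\qquad
\cL_\eps O=-\eps\,[J_{-1},[J_1,O]].
\end{equation}
On a normal-ordered monomial in $J_{k_1},\dots,J_{k_r}$, $\cL_\nu$ is multiplication by $-\nu\sum_ik_i^2$, and $\cL_\eps$ acts as $\eps\,\partial^2/\partial J_1\partial J_{-1}$. These are exactly the viscous and forcing terms of Eq.~\eqref{burgers}.

Define
\[
M_s=\sum_{k\ge1}k^sJ_k^\dagger J_k,\qquad \Lambda=(\eps/\nu)^{1/4}.
\]
The operator $M_0=\frac12\oint\no{u^2}$ is the energy in the sense of Sec.~\ref{sec:mf}. It commutes with $H$ and generates translations. Its eigenvalues are the integers $N\ge0$, and its eigenspaces, which we call levels, are finite-dimensional. We write $\|O\|_N$ for the norm of $O$ on the levels up to $N$.

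By a \emph{steady state} we mean a density matrix $\varrho$ that commutes with $M_0$, has all moments of $M_0$ finite, and obeys $\av{\cL O}=0$ for every level-preserving $O$ with $\|O\|_N$ polynomially bounded. Our results hold for every steady state.

Steady states exist. Since $J_k$ lowers the level by $k$, and $J_1^\dagger J_1\le M_0$, we have for integer $s\ge0$
\begin{align}
\cL M_0^{s+1}&=\sum_{k\ge1}(2\nu k+\eps\delta_{k1})J_k^\dagger J_k\big[(M_0-k)^{s+1}-M_0^{s+1}\big]
+\eps J_1J_1^\dagger\big[(M_0+1)^{s+1}-M_0^{s+1}\big]\nonumber\\
&\le-2\nu M_0^sM_2+C_s\,\eps\,(M_0+1)^s.\label{lyap}
\end{align}
Now forbid the upward jump from some level $N_{\max}$. The resulting finite-dimensional Lindblad equation has a stationary state commuting with $M_0$, and the inequality \eqref{lyap} still holds. As $M_2\ge M_0$, induction on $s$ bounds every moment of $M_0$ uniformly in $N_{\max}$. Any limit point as $N_{\max}\to\infty$ is therefore a steady state.

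In a steady state, Eq.~\eqref{lyap} gives
\begin{equation}\label{mom}
\av{M_2}=\tfrac12\Lambda^4,\qquad \av{M_0^sM_2}\le C_s\Lambda^4\av{(M_0+1)^s}.
\end{equation}
The spectrum is $E_k=\av{J_k^\dagger J_k}$, and the energy is $\cE=\av{M_0}=\sum_kE_k$. The flux $\Pi_k$ is the rate at which the nonlinearity removes energy from the modes up to $k$. By stationarity,
\begin{equation}\label{flux}
\Pi_k\equiv-\sum_{l=1}^k\av{\im[H,J_l^\dagger J_l]}=\eps-2\nu\sum_{l=1}^kl^2E_l .
\end{equation}

\subsection{The cascade laws}

\begin{theorem}\label{thm1}
There are absolute constants $c,C>0$ such that, for $\eps\ge1$ and $\mathrm{Re}=\eps^{1/3}/\nu\ge1$,
\[
c\,(\eps^{2/3}+\Lambda^2)\le\cE\le C\,(\eps^{2/3}+\Lambda^2).
\]
For all $\eps,\nu>0$ one has $\cE\ge(\sqrt{1+48\Lambda^4}-1)/48$.
\end{theorem}

\begin{theorem}\label{thm2}
Fix any $\eps>0$ and let $\nu\to0$. With $\Psi$ as in Eq.~\eqref{introS}, and uniformly in $k\ge1$,
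\begin{equation}\label{main}
\Big|\frac{E_k}{\Lambda}-\Psi\Big(\frac k\Lambda\Big)\Big|\le\frac Ck+o(1),\qquad
\frac{\Pi_k}{\eps}=1-2\int_0^{k/\Lambda}z^2\Psi(z)\,dz+o(1),
\end{equation}
where $C$ depends only on $\eps$. Moreover, $\cE/\Lambda^2\to\frac12$ and $0\le1-\Pi_k/\eps\le C(k/\Lambda)^3$.
\end{theorem}

Thus $1\ll k\ll\Lambda$ is an inertial range, in which $\Pi_k\simeq\eps$ and $E_k\simeq\Lambda/\sqrt\pi$. Restoring units gives Eqs.~\eqref{introE} and \eqref{introS}.

\subsection{Fermionic variables}

We use the boson-fermion correspondence \cite{Pogrebkov,Dubrovin}. Let $c_p$, $p\in\mathbb Z+\frac12$, be fermions. Set $n_p=c_p^\dagger c_p$ and $m_p=n_p-\theta(p)$, where $\theta$ is the indicator function of the negative axis. The phonon Fock space is spanned by the configurations with finitely many $m_p\neq0$ and $\sum_pm_p=0$. On this space, for $k\neq0$,
\[
J_k=\sum_pB_{kp},\qquad B_{kp}=c_p^\dagger c_{p+k}.
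\]
As power series in $s$, one also has \cite{Dubrovin}
\[
1+2\sinh(s/2)\sum_pe^{sp}m_p=\oint\no{\exp\Big(\sum_{k\neq0}\frac{2\sinh(ks/2)}{k}J_ke^{\im kx}\Big)} .
\]
The orders $s^2$, $s^3$ and $s^4$ give
\begin{equation}\label{charges}
M_0=\sum_pp\,m_p,\qquad H=\frac12\sum_pp^2m_p,\qquad
Q\equiv\sum_pp^3m_p=\frac14\oint\no{u^4}+\frac{M_2}2-\frac{M_0}4 .
\end{equation}
We call a function of the $n_p$ a \emph{diagonal} operator; it commutes with $H$. The Hamiltonian is free in these variables, but the viscosity is not: it couples the fermions in pairs.

From Eq.~\eqref{charges}, $[H,B_{kp}]=-k(p+\frac k2)B_{kp}$, and hence $T_k=\sum_p(p+\frac k2)B_{kp}$. Let $\Delta$ be the second difference in $p$, and put $B_{0p}=n_p$. Then
\begin{equation}\label{JB}
[J_{\pm1},B_{kp}]=B_{k\pm1,p\mp1}-B_{k\pm1,p},\qquad \cL_\eps B_{kp}=\eps\,\Delta B_{kp}.
\end{equation}

For $k\ge1$, let
\[
h_k=\sum_pB_{kp}^\dagger B_{kp}=\sum_pn_{p+k}(1-n_p).
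\]
This is the diagonal part of $J_k^\dagger J_k$. It counts the pairs in which a fermion lies $k$ sites above a vacancy. We have
\begin{equation}\label{hooks}
\sum_kh_k=M_0,\qquad h_k\le\sum_p|m_p|\le2\sqrt{M_0},\qquad\sum_kk^2h_k\ge\frac{M_0^2}{32}.
\end{equation}
Both sides of the first relation vanish in the vacuum, and both increase by one when a fermion moves up one site. For the second, each pair contains a particle above zero or a hole below zero, and $d$ particles with $d$ holes have $M_0\ge d^2$. It follows that at most half of all pairs have $k\le\sqrt{M_0}/4$, which gives the third.

\section{Turbulence across the quantum crossover}\label{sec:cross}

Theorem~\ref{thm1} follows from two exact balance laws, in addition to that of the energy.

\subsection{A lower bound on the energy}

Consider the charge $Q$. Eq.~\eqref{JB} gives $\cL_\eps Q=\eps(6M_0+\frac14)$. Its bosonic form in Eq.~\eqref{charges} gives
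\[
\cL_\nu Q=-\nu\Big[3\oint\no{u^2(\partial_xu)^2}+M_4-\tfrac12M_2\Big],\qquad
\oint\no{u^2(\partial_xu)^2}=2\sum_{k\ge1}k^2\,\no{T_k^\dagger T_k}.
\]
A single contraction yields
\begin{equation}\label{TT}
T_k^\dagger T_k=\no{T_k^\dagger T_k}+\sum_{l>k}(l-k)J_l^\dagger J_l .
\end{equation}
Since $\sum_{k<l}k^2(l-k)=(l^4-l^2)/12$, the equation $\av{\cL Q}=0$ becomes
\begin{equation}\label{second}
6\sum_{k\ge1}k^2\av{T_k^\dagger T_k}+\tfrac12\av{M_4}=\Lambda^4\big(6\cE+\tfrac14\big).
\end{equation}
Both terms on the left are nonnegative, so $\av{M_4}\le\Lambda^4(12\cE+\frac12)$. The Cauchy-Schwarz inequality gives $\av{M_2}^2\le\cE\av{M_4}$. With Eq.~\eqref{mom}, we obtain $\cE(48\cE+2)\ge\Lambda^4$. This is the last assertion of Theorem~\ref{thm1}. In particular, $\cE\ge\Lambda^2/8$ when $\Lambda\ge1$.

The term $M_4$ in Eq.~\eqref{second} comes entirely from the commutator \eqref{comm}. It is what prevents the quantum fluid from dissipating at a fixed rate with bounded energy.

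\subsection{An upper bound on the energy}

We use a quantum version of the interaction identity for the Burgers equation \cite{GP,GJO}. Let
\[
R=\sum_{k\ge1}\frac\im k\big(J_k^\dagger T_k-T_k^\dagger J_k\big)
=\sum_{k\ge1}\frac\im k\sum_{p,q}(q-p)B_{kp}^\dagger B_{kq}.
\]
For $k,j\ne0$, define $O_{kj}=-\sum_pc^\dagger_{p+k}c^\dagger_{p+j}c_pc_{p+j+k}$, which equals $\sum_pB_{kp}^\dagger B_{k,p+j}$. Anticommutation gives $O_{kj}=-O_{jk}=O_{-k,-j}$. Therefore
\begin{equation}\label{virial}
\im[H,R]=\sum_{k\ge1,\,j\ne0}j^2O_{kj}=-\sum_{k\ge1,\,j\ne0}k^2O_{kj}=\sum_kk^2h_k-M_2 .
\end{equation}
All these sums are finite on each level.

In terms of phonons,
\[
R=\im\sum_{k,l\ge1}r_{kl}\,J_{-k-l}J_kJ_l+\text{h.c.},\qquad
r_{kl}=\frac12\Big(\frac1{k+l}-\frac1k-\frac1l\Big).
\]
No monomial contains both $J_1$ and $J_{-1}$, so $\cL_\eps R=0$. For $l\le k$ we have $|r_{kl}|\le1/l$ and $k^2+l^2+(k+l)^2\le3k(k+l)$. Applying Cauchy-Schwarz to each term, then to the sum over $k$, and then to the sum over $l$, we find
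\[
|\av{\cL_\nu R}|\le12\nu\sum_{l\le k}\frac{k(k+l)}lE_{k+l}^{1/2}\av{J_k^\dagger J_kJ_l^\dagger J_l}^{1/2}
\le C\nu\av{M_2}^{1/2}\av{M_0M_2}^{1/2}\le C\eps\,(\cE+1)^{1/2}.
\]
The last step uses Eq.~\eqref{mom}. Hence $\av{\cL R}=0$ implies $\sum_kk^2\av{h_k}\le\frac12\Lambda^4+C\eps(\cE+1)^{1/2}$. Now use Eq.~\eqref{hooks}, the bound $\cE\le\av{M_0^2}^{1/2}$ and Young's inequality. For all $\eps,\nu>0$, the result is
\begin{equation}\label{apriori}
\av{M_0^2}\le32\sum_kk^2\av{h_k}\le C(\Lambda^4+\eps^{4/3}+\eps).
\end{equation}
This proves the upper bound in Theorem~\ref{thm1}.

\subsection{The classical side of the crossover}

Let $\eps\ge1$ and $\nu\le\eps^{1/3}$. If $\Lambda^2\ge\eps^{2/3}$, the lower bound in Theorem~\ref{thm1} follows from $\cE\ge\Lambda^2/8$. Suppose then that $\Lambda^2<\eps^{2/3}$.

We have $T_1=\sum_{l\ge1}J_{-l}J_{l+1}$. By Cauchy-Schwarz,
\[
\av{\no{T_1^\dagger T_1}}\le\sum_{k,l\ge1}\av{J_k^\dagger J_l^\dagger J_lJ_k}\le\av{M_0^2}.
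\]
Since $M_1\le M_0^2$, Eq.~\eqref{TT} gives $\av{T_1^\dagger T_1}\le2\av{M_0^2}$, which is at most $C\eps^{4/3}$ by Eq.~\eqref{apriori}. Eq.~\eqref{flux} at $k=1$ now reads
\[
\eps=2\nu E_1+\Pi_1\le2\nu E_1+2E_1^{1/2}\av{T_1^\dagger T_1}^{1/2}\le2\eps^{1/3}\cE+C\eps^{2/3}\cE^{1/2}.
\]
Thus $\cE\ge c\,\eps^{2/3}$, and Theorem~\ref{thm1} is proved.\hfill$\square$

\section{Turbulence in the inviscid limit}\label{sec:inv}

We now fix $\eps$ and take $\Lambda\ge1$. Constants may depend on $\eps$ and on the test functions used, but not on $\nu$ or on wavenumbers. Put $\ell=M_0/\Lambda^2$. Eqs.~\eqref{mom}, \eqref{hooks} and \eqref{apriori} give
\begin{equation}\label{bounds}
\av{\ell^2}\le C,\qquad\av{(1+\ell)^2M_2}\le C\Lambda^4,\qquad
\av{h_k}\le C\Lambda,\qquad\sum_kk^s\av{h_k}\le C\Lambda^{2+s}\quad(s=1,2).
\end{equation}

The proof has three steps. We first show that the Hamiltonian averages out the off-diagonal terms. We then find the shape of the Fermi edge, and finally deduce the spectrum.

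\subsection{Dephasing}

Averaging over an integrable flow is a familiar method when both drive and damping are weak \cite{Davies,KP,Lange}. Here the drive is not weak, so we need a direct estimate.

Call a family of real diagonal operators $D_{kp}$ \emph{admissible} if, uniformly in $k$, $p$, $N$ and $\nu$,
\[
\|D_{kp}\|_N+\|[J_{\pm1},D_{kp}]\|_N+\|[J_{-1},[J_1,D_{kp}]]\|_N\le C(1+N/\Lambda^2)^{1/2}.
\]

\begin{lemma}\label{lem}
Let $D_{kp}$ be admissible, and let $K^{(k)}$, $k\ge1$, be numerical matrices with operator norms $w_k$. Set $W=\min\{\Lambda^2\sup_kw_k,\ \Lambda\sum_kw_k\}$. Then
\[
\Big|\sum_{k\ge1}\sum_{p,q}k\,(p-q)K^{(k)}_{pq}\av{B_{kp}^\dagger D_{kq}B_{kq}}\Big|\le CW .
\]
\end{lemma}

\begin{proof}
Let $A=\sum_{k,p,q}K^{(k)}_{pq}B_{kp}^\dagger D_{kq}B_{kq}$. The left side is $|\av{[H,A]}|$, which by stationarity equals $|\av{\cL_\eps A}+\av{\cL_\nu A}|$.

By the Leibniz rule, $A$ and $\cL_\eps A$ are sums of at most nine expressions of the form $\sum_{k,p,q}K^{(k)}_{pq}b_{kp}^\dagger d_{kq}b'_{kq}$. Here $d$ is $D$ or one of its commutators listed above. Each of $b$, $b'$ is $B$ or one of the corresponding commutators of $B$. For vectors $\psi,\psi'$ in the levels up to $N$, the matrix element of such an expression is at most
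\[
\sum_kw_k\,\sup_q\|d_{kq}\|_N\Big(\sum_p\|b_{kp}\psi'\|^2\Big)^{1/2}\Big(\sum_q\|b'_{kq}\psi\|^2\Big)^{1/2}.
\]
Eq.~\eqref{JB} gives $\sum_pb_{kp}^\dagger b_{kp}\le C(h_{k-1}+h_k+h_{k+1})$, with the convention $h_0=1$. For $k=1$ this uses $\sum_p(n_{p+1}-n_p)^2=2h_1+1$. By Eq.~\eqref{hooks}, this bound is at most $C\sqrt{N+1}$ for each $k$, and its sum over $k$ is at most $C(N+1)$. Hence
\[
\|A\|_N+\|\cL_\eps A\|_N\le CW(1+N/\Lambda^2)^{3/2}.
\]
Eq.~\eqref{bounds} then gives $|\av{\cL_\eps A}|\le CW$.

Next, $\cL_\nu A=2\nu\sum_kkJ_k^\dagger AJ_k-\nu(M_1A+AM_1)$. If $\varrho_N$ is the block of $\varrho$ on level $N$, then
\[
|\Tr\varrho_N\cL_\nu A|\le4\nu\|A\|_N(\Tr\varrho_N)^{1/2}(\Tr\varrho_NM_1^2)^{1/2}.
\]
The operators $J_k^\dagger J_k$ commute, so $M_1^2\le M_0M_2$. Summing over $N$ and using Eq.~\eqref{bounds},
\[
|\av{\cL_\nu A}|\le C\nu W\Lambda\,\av{(1+\ell)^2}^{1/2}\av{(1+\ell)^2M_2}^{1/2}\le C\nu\Lambda^3W=C\eps W/\Lambda.\qedhere
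\]
\end{proof}

We use three consequences. Recall Hilbert's inequality: the matrix with entries $1/(p-q)$ off the diagonal, and zero on it, has norm $\pi$.

(i) Keep a single $k$. Take $K_{pq}=\alpha_p/[k(p-q)]$ and $D_{kq}=\alpha_q$, with real numbers $|\alpha_p|\le1$. Then
\begin{equation}\label{c1}
\sum_{p,q}\alpha_p\alpha_q\av{B_{kp}^\dagger B_{kq}}=\sum_p\alpha_p^2\av{B_{kp}^\dagger B_{kp}}+O(\Lambda/k).
\end{equation}
In particular, $E_k=\av{h_k}+O(\Lambda/k)$.

(ii) Keep only $k=1$, and take $K_{pq}=\delta_{p,q+j}/j$ and $D=1$. For $j\ge1$ this gives
\begin{equation}\label{c2}
|\av{G_j}|\le C\Lambda/j,\qquad G_j\equiv\sum_pB_{1,p+j}^\dagger B_{1p}+\text{h.c.}
\end{equation}

(iii) Let $X$ be real and diagonal, with $[X,B_{kp}]=D_{kp}B_{kp}$ and $D$ admissible. Take $K_{pq}=1/(p-q)$ for all $k$. Then
\begin{equation}\label{c3}
\av{\cL_\nu X}=\av{\cA X}+O(\nu\Lambda^2),\qquad
\cA X\equiv2\nu\sum_{k\ge1}k\sum_pB_{kp}^\dagger D_{kp}B_{kp}.
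\end{equation}
The operator $\cA$ generates a classical process, in which a fermion drops by $k$ sites into a vacancy at the rate $2\nu k$.

\subsection{The Fermi edge}

Let $F$ be real and smooth, with $f=F'$ bounded and $f'$ a Schwartz function. Define
\[
Z[F]=F(0)+\frac1\Lambda\sum_pf(p/\Lambda)\,m_p .
\]
By Eq.~\eqref{hooks}, $|Z|\le C(1+\sqrt\ell)$. Also $[Z,B_{kp}]=g_{kp}B_{kp}$, where
\[
g_{kp}=\frac{f(p/\Lambda)-f((p+k)/\Lambda)}\Lambda,\qquad|g_{kp}|\le\frac C\Lambda,\qquad|g_{1p}|\le\frac C{\Lambda^2}.
\]

The key observation is that the equation for $Z$ is linear, apart from a term proportional to $M_0Z$. To see this, write
\[
\cA Z=\frac{2\nu}\Lambda\sum_{p<q}s_{pq}\,n_q(1-n_p),\qquad s_{pq}=(q-p)\big[f(p/\Lambda)-f(q/\Lambda)\big],
\]
and substitute $n_p=\theta(p)+m_p$. The term without $m$ vanishes. The kernel $s_{pq}$ is symmetric and $\sum_pm_p=0$, so the quadratic term is
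\[
-\frac12\sum_{p,q}s_{pq}m_pm_q=-M_0\sum_pf(p/\Lambda)m_p .
\]
The linear term is $\sum_qt_qm_q$, where $t_q=\sum_{0<p<q}s_{pq}$ for $q>0$ and $t_q=-\sum_{q<p<0}s_{pq}$ for $q<0$. These are Riemann sums. With $y=q/\Lambda$, the integrand below has total variation $O(|y|)$, so
\[
t_q=\Lambda^2\!\int_0^y(y-y')[f(y')-f(y)]\,dy'+O(|q|)
=\Lambda^2\Big[\int_0^yF-yF(0)-\tfrac12y^2f(y)\Big]+O(|q|).
\]
The errors are controlled by $\sum_q|q\,m_q|=M_0$.

For the drive, Eq.~\eqref{JB} and $\eps=\nu\Lambda^4$ give
\[
\cL_\eps Z=\nu\Lambda^2\Big[f'(0)+\frac1\Lambda\sum_pf''(p/\Lambda)m_p+O\Big(\frac{1+\ell}{\Lambda}\Big)\Big].
\]
Adding the two contributions, we obtain an identity between diagonal operators,
\begin{equation}\label{closed}
(\cA+\cL_\eps)Z[F]=\nu\Lambda^2\Big\{Z[\cG F]-2\ell\,Z[F]+O\Big(\frac{1+\ell}\Lambda\Big)\Big\},\qquad
\cG F=F''-y^2F+2y\int_0^yF .
\end{equation}

We diagonalize $\cG$ with test functions of the kind used in Stein's characterization of the Gaussian \cite{Stein}. Let $\Phi$ be a primitive of a Schwartz function $\phi$. Direct computation gives
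\[
\cG(\phi-y\Phi)=\tilde\phi-y\tilde\Phi,\qquad\tilde\phi=\phi''-y^2\phi-2\phi,
\]
where $\tilde\Phi$ is a primitive of $\tilde\phi$. The choice of primitive is immaterial, because $Z[y]=0$. Take the Hermite functions $\phi_j$, which obey $\phi_j''-y^2\phi_j=-(2j+1)\phi_j$. Set $F_j=\phi_j-y\Phi_j$ and $Z_j=Z[F_j]$. Then
\begin{equation}\label{eigen}
Z[\cG F_j]=-(2j+3)Z_j,\qquad j=0,1,2,\dots
\end{equation}

Now consider the balance of $Z^2$, for $Z=Z_j$. Put $Y=[Z,J_1]=\sum_pg_{1p}B_{1p}$. The product rule for $\cL_\eps$ gives
\[
\cL_\eps Z^2=2Z\cL_\eps Z+\eps(Y^\dagger Y+YY^\dagger).
\]
By Eq.~\eqref{c1}, $\av{Y^\dagger Y}\le C\Lambda^{-3}$. The commutator $[Y,Y^\dagger]=\sum_pg_{1p}^2(n_p-n_{p+1})$ is bounded by $C\Lambda^{-4}(2h_1+1)$, so also $\av{YY^\dagger}\le C\Lambda^{-3}$. These two terms therefore contribute $O(\eps\Lambda^{-3})=O(\nu\Lambda)$.

For the viscosity, $[Z^2,B_{kp}]=D_{kp}B_{kp}$ with $D_{kp}=2g_{kp}Z-g_{kp}^2$. The family $\Lambda D_{kp}$ is admissible. Indeed, $Z$ and $\cL_\eps Z$ obey the required bounds by their explicit forms. Each row and column of $Y$, on the levels up to $N$, has at most $2\sqrt N+1$ nonzero entries. Thus $\|Y\|_N+\|Y^\dagger\|_N\le C\Lambda^{-2}(\sqrt N+1)$. Eq.~\eqref{c3}, applied to $\Lambda Z^2$, and Eq.~\eqref{bounds} now give
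\[
\av{\cL_\nu Z^2}=2\av{Z\cA Z}+2\nu\sum_{k,p}k\,g_{kp}^2\av{B_{kp}^\dagger B_{kp}}+O(\nu\Lambda)=2\av{Z\cA Z}+O(\nu\Lambda).
\]
Inserting Eqs.~\eqref{closed} and \eqref{eigen} into $\av{\cL Z^2}=0$, and dividing by $2\nu\Lambda^2$, we find
\begin{equation}\label{conc}
\av{(2j+3+2\ell)\,Z_j^2}\le C_j/\Lambda .
\end{equation}
The nonlinear term has a favorable sign, since $\ell\ge0$. Hence every $Z_j$ tends to zero in mean square.

It remains to identify the profile that this selects. The diagonal of $\varrho$ is a probability distribution on configurations. To each configuration assign the step function $\mu(y)=m_p$ for $|y-p/\Lambda|<1/(2\Lambda)$. It obeys
\[
0\le\theta+\mu\le1,\qquad\int\mu=0,\qquad\int|y\mu|=\ell .
\]
Up to $O(1/\Lambda)$, $Z_j$ equals the functional $z_j(\mu)=F_j(0)+\int F_j'\mu$.

Let $\xi$ be a standard Gaussian variable, and put $\mu_*(y)=\mathbb P(\xi>y)-\theta(y)$. Integration by parts gives
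\[
z_j(\mu_*)=\mathbb E[\phi_j(\xi)-\xi\Phi_j(\xi)]=0 .
\]
Suppose that $\mu$ is another integrable common zero of the $z_j$, with $\int\mu=0$. The function $v(y)=\int_{-\infty}^y(\mu-\mu_*)$ vanishes at $\pm\infty$, and
\[
0=\int F_j'\,v'=\int\phi_j\,(v-yv'-v'')\qquad\text{for all }j,
\]
in the sense of distributions. The $\phi_j$ span a dense subspace of the Schwartz functions, so $v''+yv'=v$. A solution is smooth, and has neither a positive maximum nor a negative minimum. Thus $v=0$ and $\mu=\mu_*$.

The set $\mathcal K_r$ of functions with $0\le\theta+\mu\le1$, $\int\mu=0$ and $\int|y\mu|\le r$ is weakly compact in $L^1$. The $z_j$ are weakly continuous. Given a weak neighborhood $\mathcal U$ of $\mu_*$, there are therefore $j_0$ and $\delta>0$ such that $\max_{j\le j_0}|z_j|\ge\delta$ on $\mathcal K_r\setminus\mathcal U$. By Eqs.~\eqref{bounds} and \eqref{conc},
\[
\limsup_{\nu\to0}\mathbb P(\mu\notin\mathcal U)\le C/r .
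\]
Since $r$ is arbitrary, $\mu\to\mu_*$ in probability. In this weak sense, the occupation at $p=\Lambda y$ converges to
\begin{equation}\label{edge}
n_*(y)=\tfrac12\erfc\big(y/\sqrt2\big).
\end{equation}

\subsection{The spectrum}

Let $\chi$ be continuous with compact support in $(0,\infty)$, and write $n=\theta+\mu$. Then
\[
\frac1{\Lambda^2}\sum_k\chi(k/\Lambda)\,h_k=\iint\chi(y-y')\,n(y)[1-n(y')]\,dy\,dy'+o(1)\,\ell .
\]
The double integral is weakly continuous on each $\mathcal K_r$, because its kernel is bounded and continuous, $|\mu|\le1$, and the tails of $\mu$ are uniformly small. It is also bounded by $C\ell$, which is uniformly integrable by Eq.~\eqref{bounds}. With $\xi'$ an independent copy of $\xi$, we have
\[
\int n_*(y+z)[1-n_*(y)]\,dy=\mathbb E(\xi-\xi'-z)_+=\Psi(z).
\]
Consequently,
\begin{equation}\label{weak}
\frac1{\Lambda^2}\sum_k\chi(k/\Lambda)\av{h_k}\longrightarrow\int_0^\infty\chi\,\Psi\,dz .
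\end{equation}

Eq.~\eqref{weak} only concerns averages over wavenumbers of order $\Lambda$. To reach the inertial range, we show that the spectrum varies slowly with $k$. Let
\[
d_p=n_{p+k}-n_p,\qquad V_k=\sum_pd_p^2=2h_k+k .
\]
By the product rule,
\[
\cL_\eps V_k=2\eps\sum_pd_p\Delta d_p+\eps\sum_p\{Y_p^\dagger,Y_p\},\qquad
Y_p=[d_p,J_1]=B_{1,p+k}-B_{1,p+k-1}-B_{1p}+B_{1,p-1}.
\]
Write $\Delta_k$ for the second difference in $k$, and take $k\ge2$. Summation by parts gives
\[
\sum_pd_p\Delta d_p=-\sum_p(d_{p+1}-d_p)^2=\Delta_kV_k-2V_1 .
\]
For the second sum, note that $B_{1p}$ and $B_{1q}^\dagger$ commute when $p\ne q$, and that $\sum_p\{B_{1p}^\dagger,B_{1p}\}=V_1$. Also $G_1=0$, since each of its terms contains the square of a fermion operator. Expanding the anticommutator then gives $\sum_p\{Y_p^\dagger,Y_p\}=4V_1+2\Delta_kG_k$. Hence
\begin{equation}\label{Vk}
\cL_\eps V_k=2\eps\,\Delta_k(V_k+G_k).
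\end{equation}

A single jump changes $V_k$ by at most $4$. The change is an affine function of at most four other occupation numbers, so the corresponding family $D$ is admissible. By Eqs.~\eqref{c3} and \eqref{bounds},
\[
|\av{\cL_\nu V_k}|\le8\nu\sum_ll\av{h_l}+C\nu\Lambda^2\le C\eps/\Lambda .
\]
Put $e_k=\av{h_k}+\frac12\av{G_k}$. Stationarity of $V_k$ and Eq.~\eqref{Vk} give $|\Delta_ke_k|\le C/\Lambda$ for $k\geq2$. Eqs.~\eqref{bounds} and \eqref{c2} give $|e_k|\le C\Lambda$. Now use
\[
e_{k+j}-e_k=j(e_{k+1}-e_k)+O(j^2/\Lambda)
\]
with $j=\lceil\Lambda\rceil$. It follows that $|e_{k+1}-e_k|\le C$ for all $k\ge1$.

Let $\Psi_\nu$ be the piecewise linear function with $\Psi_\nu(k/\Lambda)=e_k/\Lambda$, taken constant on $[0,1/\Lambda]$. These functions are uniformly bounded and uniformly Lipschitz. By Eqs.~\eqref{c2} and \eqref{weak} and the Arzel\`a-Ascoli theorem, $\Psi_\nu\to\Psi$ uniformly on compact subsets of $[0,\infty)$. For $z\geq1$, Eqs.~\eqref{bounds} and \eqref{c2} give
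\[
\int_z^{z+1}|\Psi_\nu|\le C(z^{-2}+\Lambda^{-1}).
\]
Together with the Lipschitz bound, this makes the convergence uniform on $[0,\infty)$. Since $E_k=e_k+O(\Lambda/k)$ by Eqs.~\eqref{c1} and \eqref{c2}, the first part of Eq.~\eqref{main} follows.

Finally, $\int_0^\infty\Psi\,dz=\int_0^\infty z^2\Psi\,dz=\frac12$. By Eq.~\eqref{mom}, the modes with $k>r\Lambda$ contribute at most $1/(2r^2)$ to $\cE/\Lambda^2$. Hence $\cE/\Lambda^2\to\frac12$. By Eq.~\eqref{flux},
\[
1-\Pi_k/\eps=2\Lambda^{-4}\sum_{l\le k}l^2E_l .
\]
This is at most $C(k/\Lambda)^3$, because $E_l\le C\Lambda$. It converges to $2\int_0^{k/\Lambda}z^2\Psi\,dz$ locally uniformly in $k/\Lambda$. Both expressions increase monotonically to $1$, so the convergence is uniform. Theorem~\ref{thm2} is proved.\hfill$\square$

\section{Discussion}\label{sec:disc}

We have shown that the commutator \eqref{comm} changes the inertial-range exponent of a one-dimensional fluid from $-2$ to $0$. It also changes where the energy resides. In Burgers turbulence, most of it is at the forcing scale. In the many-body regime, most of it is at wavenumbers of order $\Lambda$, and it diverges as $\nu^{-1/2}$. The classical and inviscid limits therefore do not commute.

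Theorem~\ref{thm1} locates the boundary between the two regimes. With $u_0=(\eps/k_0)^{1/3}$, the two terms in Eq.~\eqref{introE} are equal at
\[
\mathrm{Re}_*=\Big(\frac{m_*u_0}{\hbar k_0}\Big)^2 .
\]
The energy has its classical order of magnitude for $1\le\mathrm{Re}\lesssim\mathrm{Re}_*$, and exceeds it for $\mathrm{Re}\gg\mathrm{Re}_*$.

Ref.~\cite{BVBR} also asked whether the prefactor of a many-body cascade can be tuned. In the present model it can, through the dependence of $m_*$ on the interactions. At fixed $\eps$ and $\nu$, the inertial-range spectrum is proportional to $m_*^{-3/2}$. What remains is the pure number $1/\sqrt\pi$, which does not depend on the strength of the drive or the size of the ring.

A flat spectrum is also what equipartition would give, and in this respect the state resembles the warm cascades of classical closure models \cite{CN}. It is nevertheless not thermal. Its amplitude is fixed by the flux, its Fermi edge \eqref{edge} is an error function, and $\Psi$ has a Gaussian tail where the Planck law has an exponential one. Since $E_k$ measures the excess density fluctuations of the right-movers, these features could be sought in the density correlations of a Tonks-Girardeau gas.

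Our results have a definite scope. They are theorems about the effective model \eqref{lind}, which describes a microscopic gas only when $\Lambda$ is small compared with the Fermi wavenumber and phonon dispersion is negligible. The mean-field comparison is with the classical limit of this same model; the GP equation has an additional dispersive term. The viscosity is phenomenological, as it is in GP simulations \cite{KT}, and we have treated a drive on a single mode. For $\mathrm{Re}$ comparable to $\mathrm{Re}_*$ we have determined the order of the energy, but not the spectrum. Turbulence at the two-dimensional superfluid-insulator transition, the other setting proposed in Ref.~\cite{BVBR}, remains open.

\medskip\noindent\textbf{Data accessibility.} No data or simulations were used.

\end{document}
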